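# Curvature obstructions on Grove–Ziller manifolds and their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cohomogeneity one manifolds from which Grove and Ziller, and later Goette, Kerin and Shankar, obtained non-negative curvature on exotic 7-spheres. Apart from the family $P_k$, we determine which of them carry an invariant real analytic metric of non-negative curvature. This answers a question of Verdiani and Ziller. We then show that, whatever invariant metric one starts from, the construction gives positive curvature on no $S^3$-bundle over $S^4$ other than the Hopf bundle. On an exotic Milnor sphere it gives no non-negatively curved metric with even one point of positive curvature.

## 1. Introduction

Let $G=(S^3)^r$, and let $a,b\in\mathbb Z^r$ be primitive vectors whose entries are all congruent to $1$ mod $4$. Write $e^{ia\theta}=(e^{ia_1\theta},\dots,e^{ia_r\theta})$, and let $H\subset G$ be the diagonal copy of $\{\pm1,\pm i,\pm j,\pm k\}$. The groups
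$$K^-=\{e^{ia\theta}\}\cdot H,\qquad K^+=\{e^{jb\theta}\}\cdot H$$
are the singular isotropy groups of a cohomogeneity one $G$-manifold $P_{a,b}$ of dimension $3r+1$, with principal isotropy group $H$. Both singular orbits have codimension two, so $P_{a,b}$ has a smooth invariant metric of non-negative sectional curvature ([GZ]). We call the pairs $v_l=(a_l,b_l)$ the *types* of $P_{a,b}$.

We recall some facts from [GZ] and [GKS]. Let $r=3$ and $\gcd(a_1,a_2\pm a_3)=\gcd(b_1,b_2\pm b_3)=1$. Then $S=\{(1,q,q)\}\cong S^3$ acts freely on $P_{a,b}$. The quotient $M_{a,b}$ is a 2-connected 7-manifold with $H^4(M_{a,b};\mathbb Z)=\mathbb Z/n\mathbb Z$, where
$$8n=a_1^2(b_2^2-b_3^2)-b_1^2(a_2^2-a_3^2).\tag{1.1}$$
It is a homotopy sphere exactly when $|n|=1$, and all exotic 7-spheres occur. If $v_1=(1,1)$, then $M_{a,b}$ is the $S^3$-bundle over $S^4$ with invariants
$$\kappa=(a_2^2-b_2^2)/8,\qquad \lambda=-(a_3^2-b_3^2)/8.$$
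Every linear $S^3$-bundle over $S^4$ occurs in this way. The Milnor spheres are those with $\kappa+\lambda=\pm1$, and the Hopf bundle has $\{|\kappa|,|\lambda|\}=\{0,1\}$.

For $r=2$, Verdiani and Ziller ([VZ]) proved that $P_{a,b}$ has no invariant analytic metric of non-negative curvature, with two possible families of exceptions. One is the family $P_k$ of candidates for positive curvature found in [GWZ]. The other is $a=(1,q)$, $b=(p,1)$. It contains $S^3\times S^4$, $S^7$ and the Berger space, and they asked whether any other member has such a metric. In §2 we show that none does (Corollary 2.2). This is a special case of Theorem 2.1, which treats every $r$.

In §3 we turn to the quotients. A *submersion metric* on $M_{a,b}$ will mean a metric induced by a $G$-invariant metric on $P_{a,b}$, with no curvature assumption on the latter. It is natural to ask whether this large family, which contains the metrics of [GZ] and [GKS], also contains metrics of positive curvature. Theorem 3.1 shows that for bundles this happens only for the Hopf bundle. For homotopy spheres it happens only for the standard sphere, apart from one pair $(a,b)$ which we do not decide.

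The closest earlier obstruction is due to Derdziński and Rigas ([DR]). They excluded positive curvature on all $S^3$-bundles over $S^4$ but the Hopf bundle for connection metrics, without any symmetry assumption. Our fibres need be neither totally geodesic nor homogeneous. The classifications in [GWZ] and [Wu] do not apply, because the $G$-action does not descend to $M_{a,b}$. Positive curvature on exotic 7-spheres has recently been announced in [O] and [HLY], by other constructions. Our results restrict the metrics, not the manifolds.

The method goes back to Podestà and Verdiani ([PV]). They use the isotropy representation to force the second fundamental form of a singular orbit to vanish, and then obtain a contradiction from the concavity of the length of a Killing field along a normal geodesic. We use the more flexible convexity formula of [VZ]. Two steps are added here. We compare the signs of the derivatives of several convex functions at the same singular orbit. We also apply convexity along all normal geodesics of the quotient at once, and combine the resulting inequalities by Finsler's lemma ([F]).

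## 2. Singular orbits and analytic metrics

In this section $P=P_{a,b}$ carries a smooth $G$-invariant metric. Table 1 lists some sets of types, together with the manifold obtained when each type occurs exactly once. The two-element sets in rows 2 and 4 will be called *special pairs*.

| row | set of types | manifold |
|---|---|---|
| 1 | $(1,1)$ | $S^4$ |
| 2 | $(1,-3),\ (-3,1)$ | the Berger space |
| 3 | $(1,1),\ (1,-3),\ (-3,1)$ | $Sp(2)$ |
| 4 | $(1,s),(1,s')$ or $(s,1),(s',1)$, with $s\ne s'$ and $s+s'=\pm2$ | $P_k$, where $k=\lvert s-s'\rvert/4$ and $P_1=S^7$ |

*Table 1*

**Theorem 2.1.** *Suppose that $P$ has non-negative curvature and that its set of types is not in Table 1. Then the metric is not real analytic. Moreover, at least $3r-5$ linearly independent Killing fields are parallel along a minimal geodesic between the singular orbits.*

*Conversely, if the set of types is in rows 1–3, or in row 4 with $k=1$, then $P$ has an invariant analytic metric of non-negative curvature.*

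**Corollary 2.2.** *The manifold $P_{(1,q),(p,1)}$ has an invariant analytic metric of non-negative curvature if and only if $p,q\in\{1,-3\}$.*

The corollary follows by comparing the types $(1,p)$ and $(q,1)$ with Table 1. We do not address the existence of such metrics on the other $P_k$.

Fix a unit speed normal geodesic $c:\mathbb R\to P$ with isotropy groups $K^-$ at $c(0)$, $K^+$ at $c(L)$, and $H$ in between. We write $\mathfrak g=\mathbb R^r i\oplus\mathbb R^r j\oplus\mathbb R^r k$ and identify it with its dual. The Killing field of $X\in\mathfrak g$ is $X^*$. For a symmetric matrix $A$ we put $A[x]=x^{T}Ax$. Define $r\times r$ matrices $\Phi$ and $\Psi$ by
$$\Phi(t)[x]=|(xi)^*|^2_{c(t)},\qquad \Psi(t)=\Phi(t)^{-1}.$$

**Lemma 2.3.**

1. *The matrix $\Psi$ is defined and smooth on $(0,3L)$.*
2. *For $t\in(0,L)$, the subspaces $\mathbb R^ri$, $\mathbb R^rk$, $\mathbb R^rj$ are orthogonal at $c(t)$. Their Gram matrices are $\Phi(t)$, $\Phi(2L-t)$, $\Phi(2L+t)$ respectively.*
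3. *If $x\perp a$, then $\Psi(t)[x]$ extends smoothly to $t=0$, with derivative zero there. Otherwise it tends to $\infty$ as $t\to0$. The same holds at $t=3L$ with $b$ in place of $a$.*

*Proof.* The three subspaces are orthogonal because $\mathrm{Ad}(H)$ acts on them by different characters.

Since $b$ is primitive, $e^{jb\theta}$ lies in $H$ exactly when $\theta\in\frac\pi2\mathbb Z$. So this circle rotates the normal plane at $c(L)$ by the angle $4\theta$. The same holds for $e^{ia\theta}$ at $c(0)$. Hence $w_-=e^{ia\pi/4}$ and $w_+=e^{jb\pi/4}$ satisfy
$$w_-c(t)=c(-t),\qquad w_+c(t)=c(2L-t).$$
In every factor, $\mathrm{Ad}(w_-)$ fixes $i$ and sends $j$ to $k$, while $\mathrm{Ad}(w_+)$ fixes $j$ and sends $k$ to $i$. This proves (2), and shows that $\Phi$ is even about $0$ and about $3L$.

The only non-zero isotropy algebras along $c|_{[0,L]}$ are $\mathbb R\,ai$ at $0$ and $\mathbb R\,bj$ at $L$. So $\Phi$ is positive definite on $(0,3L)$, which gives (1). Also $\Phi(0)$ and $\Phi(3L)$ have kernels $\mathbb Ra$ and $\mathbb Rb$.

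In a basis whose first vector is $a$, evenness gives
$$\Phi=\begin{pmatrix}t^2f&t^2h^T\\ t^2h&\Phi_1\end{pmatrix}$$
with $f,h,\Phi_1$ smooth and even. Here $\Phi_1(0)>0$, and $f(0)>0$ because $(ai)^*$ rotates the normal plane. The restriction of $\Psi$ to $a^\perp$ is $(\Phi_1-t^2hh^T/f)^{-1}$, which is smooth and even. If $x\cdot a\neq0$, then $\Psi[x]\ge (x\cdot a)^2/\Phi[a]\to\infty$. The argument at $3L$ is the same. ∎

Put
$$A=\Psi'(L),\qquad B=\Psi'(2L).$$
These matrices encode parts of the second fundamental forms of the singular orbits. The isotropy representations force most of their entries to vanish (compare [PV] and [GWZ]).

**Lemma 2.4.** *We have $A_{lm}=0$ unless $b_l+b_m=\pm2$, and $B_{lm}=0$ unless $a_l+a_m=\pm2$. This includes the case $l=m$.*

*Proof.* Let $\mathfrak m_l\subset T_{c(L)}P$ be the plane spanned by the fields $i$ and $k$ of the $l$-th factor. The element $e^{jb\theta}$ rotates it by $2b_l\theta$.

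An invariant bilinear form on $\mathfrak m_l\times\mathfrak m_m$ vanishes unless $b_l=\pm b_m$, which means $b_l=b_m$. So $\Phi(L)$ and its inverse are block diagonal with respect to the values of $b_l$.

An equivariant bilinear map from $\mathfrak m_l\times\mathfrak m_m$ to the normal plane vanishes unless $|2b_l\pm2b_m|=4$. Since $b_l-b_m\equiv0$ mod $4$, this means $b_l+b_m=\pm2$. Now $\Phi'(L)_{lm}$ is a component of the second fundamental form of the orbit through $c(L)$, up to a factor $-2$. So it vanishes unless $b_l+b_m=\pm2$. The same is then true of $A=-\Phi(L)^{-1}\Phi'(L)\Phi(L)^{-1}$.

For $B$, apply this argument at $c(0)$ to the fields $(xj)^*$, whose Gram matrix is $\Phi(2L+t)$. ∎

For $\xi=xi+yk+zj\in\mathfrak g^*$ and $t\in(0,L)$, let $u_\xi(t)$ be the squared norm of $\xi$ for the inner product dual to $\langle X^*,Y^*\rangle_{c(t)}$. By Lemma 2.3,
$$u_\xi(t)=\Psi(t)[x]+\Psi(2L-t)[y]+\Psi(2L+t)[z].\tag{2.1}$$
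The next lemma is the formula of [VZ], applied in a quotient.

**Lemma 2.5.** *Let $S\subset G$ be a closed subgroup, possibly trivial, which acts freely, and let $\pi:P\to P/S$ be the Riemannian submersion. Let $g\in G$, put $\bar c=\pi(gc)$, and suppose that $\xi\ne0$ vanishes on $\mathrm{Ad}(g^{-1})\mathfrak s$. Then there is a nowhere vanishing field $Z\perp\bar c'$ along $\bar c|_{(0,L)}$ such that*
$$u_\xi''=2\langle R(Z,\bar c')\bar c',Z\rangle+6|Z'|^2 .$$
*If $S$ is trivial, $g=e$ and $Z'=0$, then the dual inner product sends $\xi$ to a vector $X\in\mathfrak g$ independent of $t$, and $Z=X^*$.*

*Proof.* Every translate of $c$ is a horizontal geodesic. So the fields $J_X=d\pi\,g_*X^*(c)$ are Jacobi fields along $\bar c$. They identify $\mathfrak g/\mathrm{Ad}(g^{-1})\mathfrak s$, with its quotient inner product, with $\bar c'^\perp$. They satisfy $J_X'=WJ_X$, where $W$ is the shape operator of the projected orbits. This operator is symmetric, and $W'+W^2+R(\cdot,\bar c')\bar c'=0$.

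Define $Z$ by $\langle Z,J_X\rangle=\xi(X)$. Then $|Z|^2=u_\xi$ and $Z'=-WZ$. Differentiating twice gives the formula. For two covectors we get $\langle Z_\xi,Z_\eta\rangle'=2\langle Z_\xi',Z_\eta\rangle$, which proves the last statement. ∎

The remaining ingredient is arithmetic. Let $s,s'\equiv1$ mod $4$ satisfy $s+s'=\pm2$. Then either $s=s'=1$ or $ss'<0$. If $s'=1$, then $s\in\{1,-3\}$.

**Lemma 2.6.** *Let the vectors $v_l=(a_l,b_l)\in(1+4\mathbb Z)^2$ span $\mathbb R^2$. Let $\bar A,\bar B$ be symmetric bilinear forms on $\mathbb R^2$, both negative on $(1,0)$ and positive on $(0,1)$. Suppose that*

- *$\bar A(v_l,v_m)=0$ unless $b_l+b_m=\pm2$;*
- *$\bar B(v_l,v_m)=0$ unless $a_l+a_m=\pm2$.*

*Then the set $\{v_l\}$ is in one of the rows 2–4 of Table 1.*

*Proof.* Each form has two null lines, whose slopes have opposite signs. A null vector is orthogonal only to its own multiples. If $b_l\ne1$, then $v_l$ is $\bar A$-null, and therefore $b_l+b_m=\pm2$ whenever $v_m$ is not parallel to $v_l$. The same holds for $a$ and $\bar B$. In particular:

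$(*)$ if $v_l,v_m$ are not parallel and $a_la_m>0$, then $a_l=a_m=1$.

Suppose first that some $b_l\notin\{1,-3\}$. Let $v_m$ be any of the vectors not parallel to $v_l$. Then $b_l+b_m=\pm2$, so $b_m\neq1$ and $b_lb_m<0$. Thus $v_l$ and $v_m$ span the two null lines of $\bar A$. The slopes have opposite signs, so $a_la_m>0$, and $a_l=a_m=1$ by $(*)$. Hence all such $v_m$ coincide.

If $v_p$ is parallel to $v_l$, then $b_p+b_m=\pm2$ because $b_m\neq 1$. So $b_p$ has the same sign as $b_l$, and $a_p>0$. By $(*)$ we get $a_p=1$, that is, $v_p=v_l$. We are in row 4. The case where some $a_l\notin\{1,-3\}$ is symmetric.

Suppose now that all entries lie in $\{1,-3\}$. If $(-3,-3)$ occurs, then so does $(1,-3)$ or $(-3,1)$, since the vectors span. This would require $-6=\pm2$. So the set consists of at least two of the vectors $(1,1)$, $(1,-3)$, $(-3,1)$, and it is in Table 1. ∎

*Proof of Theorem 2.1.* By (2.1) and Lemma 2.5, each function $\Psi[x]$ is convex on the three intervals between $0,L,2L,3L$. It is smooth at $L$ and $2L$, so it is convex on $(0,3L)$. In particular $A\le B$. By Lemma 2.3, $\Psi[x]$ is non-decreasing if $x\perp a$ and non-increasing if $x\perp b$.

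Put $O=a^\perp\cap b^\perp$. For $x\in O$ the function $\Psi[x]$ is constant, and $\Psi'x=0$ by Lemma 2.5. That lemma also shows that the covectors $\xi$ with constant $u_\xi$ form a vector space $U$, and that they correspond to Killing fields parallel along $c|_{[0,L]}$. We have $U\supset Oi+Oj+Ok$. We must show that $\dim U\ge3r-5$ and that the metric is not analytic.

**Case $a=b$.** Here $\dim U\geq 3r-3$. The matrices $A$ and $B$ annihilate $a^\perp$, so they are multiples of $aa^T$. Since we are not in row 1, some $a_l\ne1$. Then $A_{ll}=B_{ll}=0$, so $A=B=0$. Hence $\Psi$ is constant on $[L,2L]$. For an analytic metric it would be constant on $(0,3L)$, contradicting Lemma 2.3(3).

**Case $a\neq b$.** Now $a$ and $b$ are linearly independent. The map $x\mapsto(x\cdot a,x\cdot b)$ has kernel $O$ and sends the $l$-th basis vector to $v_l$. So $A$ and $B$ descend to forms $\bar A,\bar B$ on $\mathbb R^2$, which have the vanishing properties required in Lemma 2.6.

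Choose $x\in a^\perp\setminus O$ and $z\in b^\perp\setminus O$. Then
$$0\le A[x]\le B[x],\qquad A[z]\le B[z]\le0 .$$
If $A[x]>0$ and $B[z]<0$, then Lemma 2.6 puts the types in Table 1, contrary to our assumption. So $A[x]=0$ or $B[z]=0$.

Suppose that $A[x]=0$. Then $\Psi[x]$ is constant on $(0,L]$, so $xi\in U$ and $\dim U\ge3(r-2)+1$. On the other hand $x\cdot b\neq0$, so $\Psi[x]\to\infty$ at $3L$. Hence the metric is not analytic. If $B[z]=0$, the same argument applies to $\Psi[z]$ on $[2L,3L)$ and to $zj$.

For the converse, let $S^3$ act on $Sp(2)$ from the left by its irreducible representation on $\mathbb H^2$, and let $Sp(1)\times Sp(1)$ act from the right. This lifts the cohomogeneity one action on $S^4$ to a principal bundle, so it is one of the actions of [GZ] with $v_1=(1,1)$. The weights of the representation are $\pm1,\pm3$, so $\{a_2,a_3\}=\{b_2,b_3\}=\{1,-3\}$. The two associated Hopf bundles are non-trivial, so $a_2\ne b_2$. This is row 3.

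The bi-invariant metric on $Sp(2)$ is analytic and non-negatively curved. Dividing by factors of the group gives such metrics on $S^4$, $S^7$ and the Berger space.

If some types are repeated, then
$$P=G\times_{G'}P',\tag{2.2}$$
where each type occurs once in $P'$, and $G'$ is embedded diagonally in the factors of equal type. The quotient of the product metric on $G\times P'$ has the required properties. ∎

## 3. Quotients of positive curvature

From now on $r=3$, and $M=M_{a,b}$ carries a submersion metric. The curvature is called *quasi-positive* if it is non-negative everywhere and positive on all planes at some point. We shall prove the following.

**Theorem 3.1.**

1. *Let $v_1=(1,1)$, so that $M$ is an $S^3$-bundle over $S^4$. If $M$ has positive curvature, then it is the Hopf bundle.*
2. *Let $v_1=(1,1)$. If $M$ has quasi-positive curvature, then $\{|\kappa|,|\lambda|\}$ is $\{0,1\}$, $\{1,1\}$ or $\{1,3\}$. In particular $M$ is not an exotic sphere.*
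3. *Let $M$ be a homotopy sphere of quasi-positive curvature. If the metric on $P_{a,b}$ has non-negative curvature, then $M$ is the standard sphere.*
4. *Let $M$ be a homotopy sphere of positive curvature. Then $M$ is the standard sphere, unless $a=(1,1,1)$ and $b=(5,1,-3)$, up to interchanging $a$ with $b$ and the indices $2$ and $3$.*

We begin by turning the curvature condition into linear inequalities. Put $D=\mathrm{diag}(0,1,-1)$. On
$$E=\{xi+yk+zj:\ x\perp a,\ z\perp b\}$$
consider the quadratic forms
$$F(\xi)=A[x]+(B-A)[y]-B[z],\qquad \mathcal D(\xi)=D[x]+D[y]+D[z].$$

**Lemma 3.2.** *Suppose that $M$ has non-negative curvature.*

1. *There is $\tau\in\mathbb R$ such that*
$$A+\tau D\ge0\ \text{ on }a^\perp,\qquad B-A+\tau D\ge0,\qquad -B+\tau D\ge0\ \text{ on }b^\perp.\tag{3.1}$$
*If the curvature is positive, then $\tau$ can be chosen so that all three forms are positive definite.*
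2. *If $F$ vanishes on a 4-dimensional subspace of $E$, then $M$ has a plane of zero curvature at every point.*

*Proof.* For $\xi\in E$, the function $u_\xi$ is smooth on $[0,L]$. By (2.1) and Lemma 2.3,
$$u_\xi'(L)-u_\xi'(0)=(A[x]-A[y])-(B[z]-B[y])=F(\xi).$$

Write $\xi=(\xi_1,\xi_2,\xi_3)\in(\mathrm{Im}\,\mathbb H)^3$. The conjugates of $\mathfrak s$ are the subalgebras $\{(0,\rho w,w)\}$ with $\rho\in SO(3)$. So $\xi$ annihilates one of them exactly when $|\xi_2|=|\xi_3|$, that is, when $\mathcal D(\xi)=0$. Lemma 2.5 now gives $F\ge0$ on the cone $\{\mathcal D=0\}$. In positive curvature the inequality is strict for $\xi\neq0$.

Statement (1) follows from Finsler's lemma, whose proof we recall. The form $\mathcal D$ is indefinite. Let $\mathcal D(\eta)=1$ and $\mathcal D(\zeta)=-1$. The equation $\mathcal D(\eta+s\zeta)=0$ has roots $s_+>0>s_-$ with $s_+s_-=-1$. Therefore
$$0\le -s_-F(\eta+s_+\zeta)+s_+F(\eta+s_-\zeta)=(s_+-s_-)\big(F(\eta)+F(\zeta)\big).$$
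Choose $\tau$ between $\sup_\eta(-F(\eta))$ and $\inf_\zeta F(\zeta)$. Then $F+\tau\mathcal D\ge0$, which is (3.1). In the strict case, apply this to $F-\varepsilon|\xi|^2$ for small $\varepsilon>0$.

For (2), fix $g\in G$. The annihilator of $\mathrm{Ad}(g^{-1})\mathfrak s$ has codimension three, so it contains some non-zero $\xi$ in the given subspace. The function $u_\xi$ is convex and has equal derivatives at $0$ and $L$. So $u_\xi''=0$, and by Lemma 2.5 the plane spanned by $Z$ and $\bar c'$ has zero curvature. The points $\pi(gc(t))$ with $0<t<L$ are dense in $M$, and the set of points with a plane of zero curvature is closed. ∎

From now on the curvature of $M$ is quasi-positive. We fix $\tau$ as in Lemma 3.2, with strict inequalities if the curvature is positive. Interchanging the indices $2$ and $3$ changes the sign of $D$, so we may assume that $\tau\ge0$. If $\tau=0$, we number the indices so that $|\det(v_1,v_2)|\le|\det(v_1,v_3)|$. The inequalities (3.1) and Lemma 2.4 are unchanged under $(a,b,A,B)\mapsto(b,a,-B,-A)$, so we may also interchange $a$ and $b$.

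**Lemma 3.3.** *The types $v_1,v_3$ form a special pair, and*
$$|\det(v_1,v_2)|\le|\det(v_1,v_3)|.\tag{3.2}$$
*If the curvature is positive, then $\tau>0$ and (3.2) is strict. If $\tau=0$, then $A[x]>0$ for all $x\in a^\perp\setminus b^\perp$, and $B[z]<0$ for all $z\in b^\perp\setminus a^\perp$.*

*Proof.* Put $x=(a_3,0,-a_1)\in a^\perp$ and $z=(b_3,0,-b_1)\in b^\perp$. We first show that $A[x]>0>B[z]$.

If $\tau>0$, then (3.1) gives $A[x]\ge\tau a_1^2$ and $B[z]\le-\tau b_1^2$.

If $\tau=0$, then the three non-negative forms in (3.1) add up to zero on $O=a^\perp\cap b^\perp$. So each vanishes there, and the null space of $F$ contains $Oi+Oj+Ok$. By Lemma 3.2(2), the null space has dimension at most three. Hence $\dim O=1$ and the null space is exactly $Oi+Oj+Ok$. This proves the last statement of the lemma. Moreover $a$ and $b$ are independent, so $\det(v_1,v_3)\neq0$ by our numbering. Thus $x,z\notin O$, and again $A[x]>0>B[z]$.

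On the coordinate plane with indices $1,3$ we have $D\le0$, so $A\le B$ there. Therefore both $A$ and $B$ are positive on $x$ and negative on $z$. In particular $x$ and $z$ are independent, and so are $v_1$ and $v_3$. For $l,m\in\{1,3\}$ put
$$\bar A(v_l,v_m)=A_{lm},\qquad \bar B(v_l,v_m)=B_{lm}.$$
The vectors $x$ and $z$ correspond to non-zero multiples of $(0,1)$ and $(1,0)$. By Lemma 2.6, the types $v_1,v_3$ form a special pair.

Finally, evaluate the three forms in (3.1) on $\omega=a\times b\in O$ and add. This gives
$$0\le3\tau D[\omega]=3\tau\big(\det(v_1,v_3)^2-\det(v_1,v_2)^2\big),$$
with strict inequality in positive curvature. This proves the remaining statements. ∎

*Proof of Theorem 3.1, parts (1) and (2).* The special pairs containing $v_1=(1,1)$ have $v_3=(1,-3)$ or $v_3=(-3,1)$. We may assume that $v_3=(1,-3)$. Then $|\lambda|=1$, and (3.2) reads $|a_2-b_2|\le4$.

In positive curvature the inequality is strict. Since $a_2\equiv b_2$ mod $4$, we get $a_2=b_2$ and $\kappa=0$. This proves (1).

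For (2), suppose that $a_2\neq1$, and put $x=(0,1,-a_2)\in a^\perp$. We claim that $A[x]>0$.

- If $\tau>0$, then $A[x]\ge\tau(a_2^2-1)>0$.
- If $\tau=0$, then Lemma 3.3 applies, because $x\cdot b=(b_2-a_2)+4a_2\neq0$.

Since $A_{33}=0$, Lemma 2.4 forces $b_2\in\{1,5\}$. Including the case $a_2=1$, the possible values of $(a_2,b_2)$ are
$$(1,1),\ (5,5),\ (1,-3),\ (-3,1),\ (1,5),\ (5,1),\ (9,5).$$

In the last case $B_{22}=B_{23}=0$. The vector $z=(0,3,5)$ lies in $b^\perp\setminus a^\perp$, so $25B_{33}=B[z]<0$ by (3.1) or Lemma 3.3. But (3.1) also gives $B_{33}\ge A_{33}+\tau\ge0$, a contradiction. The other cases have $|\kappa|\in\{0,1,3\}$. Among these bundles only the Hopf bundle has $\kappa+\lambda=\pm1$. ∎

*Proof of part (3).* Suppose that the types are not in Table 1. Then the space $U$ in the proof of Theorem 2.1 has dimension at least four. It lies in $E$ by Lemma 2.3(3), and $F$ vanishes on it. This contradicts Lemma 3.2(2). So the types are in Table 1.

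If $v_2=v_3$, then $n=0$ by (1.1). If the three types are distinct, we are in row 3, and $|n|$ is $2$ or $9$. So $v_1$ equals exactly one of $v_2,v_3$, say $v_1=v_2$.

In the description (2.2), the map
$$[g_1,g_2,g_3,p]\mapsto\big(g_2g_1^{-1},(g_1,g_3)p\big)$$
identifies $P$ with $S^3\times P'$. The group $S$ acts on the first factor by left multiplication, so $M$ is diffeomorphic to $P'$. By (1.1), the Berger space has $|n|=10$ and $P_k$ has $|n|=k$. Hence $M=P_1=S^7$. ∎

*Proof of part (4).* Here $\tau>0$. Dividing $A$ and $B$ by $\tau$, we may assume that $\tau=1$. By Lemma 3.3, after possibly interchanging $a$ and $b$, we are in one of two cases:

- $v_1=(-3,1)$ and $v_3=(1,-3)$;
- $a_1=a_3=1$, with $b_1\ne b_3$ and $b_1+b_3=\pm2$.

In both cases $a_3=1$, and (3.1) gives
$$A[(0,1,-a_2)]>a_2^2-1\ge0.\tag{3.3}$$
By Lemma 2.4, one of $b_2=1$, $b_3=1$, $b_2+b_3=\pm2$ must hold.

In the first case this means $b_2\in\{1,5\}$. Then $8n$ equals $-71-a_2^2$ or $145-a_2^2$, and neither can be $\pm8$. In the second case
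$$8n=b_2^2-b_3^2-b_1^2(a_2^2-1),$$
and we distinguish three possibilities.

**Case $b_3=1$.** Then $b_1=-3$. The strict form of (3.2) reads $|b_2+3a_2|<4$, so $b_2=-3a_2$. If $a_2=1$, then $v_1=v_2$, and $M=S^7$ as in part (3).

Suppose that $a_2\neq1$. Then $A_{22}=A_{23}=B_{22}=0$, and $A_{33}>0$ by (3.3). Put $\nu=B_{23}$. Since $B-A+D$ is positive definite, $B_{33}>1+\nu^2$. For $z=(0,1,-b_2)\in b^\perp$ we get
$$B[z]>-2\nu b_2+b_2^2(1+\nu^2)\ge b_2^2-1>0 .$$
This contradicts the inequality $B[z]<D[z]=1-b_2^2$ from (3.1).

**Case $b_3\ne1$, $b_2=1$.** The condition $|n|=1$ forces $b_3=-3$ and $a_2=1$. So $b_1=1$ or $b_1=5$. The first value gives the Hopf bundle, and the second gives the exception in the statement.

**Case $b_3\ne1$, $b_2\ne1$.** Then $b_2+b_3=\pm2$, and $|b_2^2-b_3^2|=2|b_2-b_3|\ge16$. Hence $a_2\ne1$, since $|n|=1$. If $b_1=1$, then $M$ is the Hopf bundle by part (1). Otherwise $|b_1|\ge3$, and $|b_2-b_3|\le2|b_3|+2\le2|b_1|+6$. This gives
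$$8n\le4|b_1|+12-8b_1^2<-8,$$
which is impossible. ∎

**Remark.** We do not decide whether the exceptional manifold in (4) has a submersion metric of positive curvature. Nor do we claim that every bundle listed in (2) has one of quasi-positive curvature.
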